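\documentclass[preprint,pra,amsmath]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\jr}{\langle\rho\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\real}{\operatorname{Re}}

\begin{document}

\title{Zero Energy Bound States of Three Particles with Critical Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For three particles with short--range forces and no negative energy pair states we find the necessary and sufficient condition under which eigenvalues are always absorbed at zero energy. Pairs may have zero energy resonances or bound states, and the masses, statistics and angular momentum are arbitrary. For two identical fermions in resonance with a third particle the critical mass ratio is $8.618\ldots$
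\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let
\begin{equation}\label{ham}
H=H_0+\sum_\alpha V_\alpha+W
\end{equation}
be the Hamiltonian of three particles in $\R^3$ in the center of mass frame. Here $H_0$ is the kinetic energy, $\alpha$ runs over the pairs, and $W$ is a short--range three--body potential, which may vanish. Suppose that the potentials are tuned so that a negative eigenvalue rises to the threshold at zero. We ask whether the eigenfunction stays localized and turns into a bound state of zero energy.

Gridnev (Theorem~2 in \cite{source}, see also \cite{g1}) proved that it does if the pair potentials are attractive, lie in $L^1\cap L^2$, and no pair is bound or has a zero energy resonance. He later admitted $N$ particles and potentials of both signs \cite{g2}. Barth, Bitter and Vugalter \cite{bbv} allowed slower fall off and permutation symmetry and obtained decay rates, see also \cite{bb}. These results exclude critical pairs. For distinguishable particles with attractive forces the exclusion is necessary, since one resonant pair prevents the ground state from being square integrable \cite{g1}. On the other hand, symmetry is known to change the effect of critical pairs on the number of eigenvalues \cite{vz,bt}.

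Here we remove the restriction on critical pairs. To the masses, the symmetry and the zero energy solutions of the pairs we attach a number $\Lambda$, which equals $4$ in the setting of \cite{source}. If $\Lambda>1$, then every eigenvalue approaching zero is absorbed, whether it is the lowest one or not (Theorem~\ref{th:2}, the main result). If $\Lambda\le1$, this fails for a suitable compactly supported $W$ (Theorem~\ref{th:3}). The inequality $\Lambda>1$ is checked on explicit matrices of size at most three. For two identical fermions of mass $M$, which do not form a bound pair and are in resonance with a particle of mass $m$, it reads $M/m<\kappa_*$, where
\begin{equation}\label{kappa}
\kappa_*=\frac{\sin\omega_*}{1-\sin\omega_*}=8.618\ldots,\qquad
\omega_*=\sin\omega_*\cos\omega_*\,(1+2\sin\omega_*),\quad 0<\omega_*<\frac\pi2 .
\end{equation}
For every $M/m\ge\kappa_*$ absorption fails already with pair potentials alone (Theorem~\ref{th:4}). Systems of four or more particles are not treated.

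The number $\kappa_*$ is familiar from the zero--range model \cite{petrov,nst,cdfmt}. Nishida, Son and Tan \cite{nst} predicted that above it a force between the fermions can produce a three--body resonance; see \cite{bd} for a numerical study of the size of such trimers. Our theorems establish this picture for Schr\"odinger operators, including the borderline mass ratio. The separation of variables behind $\Lambda$ is due to Efimov \cite{efimov}, and the passage from resonant potentials to point interactions by scaling is classical \cite{aghh}.

Sec.~\ref{sec:2} reduces absorption to a Hardy inequality at infinity. In Sec.~\ref{sec:3} we define $\Lambda$ and determine when $\Lambda>1$. The main theorem is proved in Sec.~\ref{sec:4} and its converse in Sec.~\ref{sec:5}. Sec.~\ref{sec:6} deals with two fermions and a third particle.

\section{Spreading and the Hardy Inequality at Infinity}\label{sec:2}

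For each pair $\alpha$ we use Jacobi coordinates $x_\alpha,y_\alpha\in\R^3$. The vector $x_\alpha$ is proportional to the separation in the pair, $y_\alpha$ points from the center of mass of the pair to the third particle, and $H_0=-\Delta_{x_\alpha}-\Delta_{y_\alpha}$. We put $\rho^2=|x_\alpha|^2+|y_\alpha|^2$, $\jr^2=1+\rho^2$ and $\hat y=y/|y|$.

Some particles may be identical bosons or identical fermions. A pair of identical fermions is called \textbf{fermionic}. Let $G$ be the product of the group permuting identical particles and a closed subgroup $G_0\subseteq O(3)$, which may be trivial. We work in the space $\HH\neq\{0\}$ of functions in $L^2(\R^6)$ that obey the statistics and belong to a fixed isotypic component of $G_0$. In any space on which $G$ acts, the vectors of this symmetry type form \textbf{the sector}. We write $\HH^1=\HH\cap H^1(\R^6)$.

Let $H_n$ be the operator (\ref{ham}), defined as a form sum, with potentials $V^n_\alpha(x_\alpha)$ and $W_n$. All potentials are real and compatible with $G$. The requirements are as follows.
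\begin{itemize}
\item[R1] $V_\alpha^n\to V_\alpha$ in $L^p(\R^3)\cap L^{3/2}(\R^3)$ for some $p<3/2$.
\item[R2] $h_\alpha^n:=-\Delta+V_\alpha^n\ge0$ on odd functions if $\alpha$ is fermionic, and on $L^2(\R^3)$ otherwise.
\item[R3] $\jr^2W_n\to\jr^2W$ uniformly, and the limit is bounded and vanishes at infinity.
\item[R4] $H_n\psi_n=E_n\psi_n$, where $\psi_n\in\HH$, $\|\psi_n\|=1$, $E_n<0$ and $E_n\to0$.
\end{itemize}
By interpolation we can assume $p\ge6/5$, so that the dual exponent satisfies $3<p'\le6$. Requirement R2 only says that no pair has a negative energy state. It passes to the limit $h_\alpha=-\Delta+V_\alpha$. We write $H^V=H_0+\sum V_\alpha$, and denote by $Q$ and $Q_n$ the forms of $H^V$ and $H_0+\sum V^n_\alpha$ on $\HH^1$. For real bounded Lipschitz $w=w(\rho)$,
\begin{equation}\label{loc}
Q[w\psi]=\real Q(w^2\psi,\psi)+\int|\nabla w|^2|\psi|^2 .
\end{equation}

We use the terminology of \cite{zhislin,source}. A sequence $\psi_n$ \textbf{does not spread} if $\sup_n\|1_{\rho>R}\psi_n\|\to0$ as $R\to\infty$. It \textbf{totally spreads} if $\|1_{\rho<R}\psi_n\|\to0$ for each $R$. Under R1--4 the sequence $\psi_n$ is bounded in $H^1$, and each weak limit point solves $H\psi=0$. Hence, by Rellich's theorem, $\psi_n$ totally spreads if zero is not an eigenvalue of $H$ in $\HH$.

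The next statement is Agmon's argument \cite{agmon}, in the form used at threshold in \cite{bbv}.

\begin{theorem}\label{th:1}
Assume R1--4. Suppose there are $\mu>1$ and $R_0$ such that for large $n$
\begin{equation}\label{hardy}
Q_n[\psi]\ge\mu\|\psi/\rho\|^2\qquad(\psi\in\HH^1,\ \supp\psi\subset\{\rho\ge R_0\}).
\end{equation}
Then $\limsup_n\|\rho^\gamma\psi_n\|<\infty$ for $0<\gamma<\sqrt\mu-1$. The sequence $\psi_n$ is precompact in $L^2$, and its limit points are normalized solutions of $H\psi=0$.
\end{theorem}

\begin{proof}
Let $3\varepsilon=\mu-(\gamma+1)^2$, and enlarge $R_0$ so that $|W_n|\le\varepsilon\rho^{-2}$ for $\rho\ge R_0$ and large $n$. Take $w=\chi(\rho)\min(\rho,L)^{\gamma+1}$, where the cutoff $\chi$ vanishes for $\rho\le R_0$ and equals one for $\rho\ge2R_0$. From (\ref{loc}) for $Q_n$, (\ref{hardy}) and $E_n<0$ we get $2\varepsilon\|w\psi_n/\rho\|^2\le C$, with $C$ independent of $n$ and $L$. Let $L\to\infty$. Together with the $H^1$ bound this gives precompactness.
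\end{proof}

\section{Critical Pairs and the Zero--Range Operator}\label{sec:3}

Let $\dot H^1$ be the completion of $C_0^\infty(\R^3)$ in the norm $\|\nabla f\|$. For a fermionic pair we keep only odd functions. Put $N_\alpha=\{u\in\dot H^1:h_\alpha u=0\}$. A pair is \textbf{resonant} if it is not fermionic and $N_\alpha\ne\{0\}$. In the next lemma the index $\alpha$ is omitted.

\begin{lemma}\label{lem:1}
Assume R1--2. Then $\dim N<\infty$, and there are $C$ and $0<\delta\le\min(1/2,\,3/p-2)$ such that the following holds for large $n$.

(a) There are subspaces $N^n\subset\dot H^1$ with bases $u^n_k$ converging to a basis $u_k$ of $N$, such that each $f\in\dot H^1$ splits linearly as $f=f^0+f^\perp$ with $f^0\in N^n$ and $\|\nabla f^\perp\|^2\le Ch^n[f]$. If $V^n=V$, then $N^n=N$.

(b) For a fermionic pair $\|(1+|x|)^\delta u_k^n\|+\int(1+|x|)|V^nu^n_k|\le C$. In particular, $N$ consists of zero energy bound states, and $u^n_k\to u_k$ in $L^2$.

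(c) For a resonant pair $\dim N=1$. After subtracting $t_ne^{-|x|^2}$ from $V^n$, with suitable $0\le t_n\to0$, requirement R2 still holds and $N^n$ is spanned by a solution of $h^nu^n=0$ such that
\begin{equation}\label{res}
\int(1+|x|)^\delta|V^nu^n|\le C,\qquad
\bigl\|Ru^n(R\,\cdot)-|x|^{-1}\bigr\|_{L^2(B)}\le C_BR^{-\delta}
\end{equation}
for each ball $B$ and $R\ge1$.
\end{lemma}

\begin{proof}
By Sobolev's inequality the forms $\int V^n|f|^2$ define compact operators $T_n\to T$ on $\dot H^1$, and $1+T_n\ge0$. Let $N^n$ be the spectral subspace of $1+T_n$ for the eigenvalues that tend to zero. Orthogonal decomposition gives (a).

A normalized eigenvector $u\in N^n$ solves $-\Delta u+c_nV^nu=0$ with $c_n\to1$. Outside a large ball $V^n$ is uniformly small in $L^{3/2}$. Apply the two--body version of (\ref{loc}) with the weight $\chi(|x|)\min(|x|,L)^\beta$, where $\chi$ removes this ball. Hardy's inequality has the constant $1/4$, and $9/4$ on odd functions. Hence $\|\nabla(\chi|x|^\beta u)\|\le C$ for $\beta<1/2$, and for $\beta<3/2$ in the fermionic case. Thus $(1+|x|)^\beta u$ is bounded in $L^6$ and $(1+|x|)^{\beta-1}u$ in $L^2$. By interpolation $(1+|x|)^{\beta-b}u$ is bounded in $L^{p'}$, where $b=3/p'-1/2<1/2$. H\"older's inequality now gives (b) and the first bound in (\ref{res}).

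Let the pair be resonant. If $u\in N$ is real, then $|u|\in N$, because $h\ge0$. A nonzero $u\in N$ with $u\ge0$ satisfies $u=(-\Delta+V_+)^{-1}V_-u$, so it is positive a.e. Therefore no real element of $N$ changes sign, and $\dim N=1$. Let $B_s$ be Brownian motion generated by $\Delta$ and put $v(x)=\mathbb E_x\exp(-\int_0^\infty V_+(B_s)ds)$. The Feynman--Kac formula gives $(-\Delta+V_+)^{-1}V_+=1-v$, and Jensen's inequality gives $v\ge\exp(-(-\Delta)^{-1}V_+)>0$ a.e. Consequently
\[
\int Vu=\int(1-v)V_-u-\int V_-u<0 .
\]
Take the largest $t_n$ for which $h^n-t_ne^{-|x|^2}\ge0$. Testing with $u$ shows that $t_n\to0$, and by compactness the lowered operator has a zero energy solution $u^n$. By the moment bound we can normalize it by $\int V^nu^n=-4\pi$ and keep the convergence in $\dot H^1$. Then
\[
Ru^n(Rx)-\frac1{|x|}=-\frac1{4\pi}\int(V^nu^n)(x')\Bigl(\frac1{|x-x'/R|}-\frac1{|x|}\Bigr)dx' .
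\]
The bracket has norm at most $C_B\min(1,|x'|/R)^{1/2}$ in $L^2(B)$, which proves (\ref{res}).
\end{proof}

We fix a $G$--compatible partition $J_0^2+\sum_\alpha J_\alpha^2=1$, smooth outside the origin. Here $J_\alpha$ is a function of $|x_\alpha|/\rho$, equal to one near $x_\alpha=0$. The supports of the $J_\alpha$ lie in $\{|x_\alpha|\le\rho/2\}$ and meet only at the origin.

Let $S=\{\rho=1\}$ and $S_\alpha=S\cap\{x_\alpha=0\}$. Let $\DD_0\subset L^2(S)$ consist of the functions
\begin{equation}\label{dom}
\Theta=\Theta_0+\sum_{\alpha\ \rm resonant}J_\alpha\frac{\xi_\alpha(\hat y_\alpha)}{|x_\alpha|},
\end{equation}
where $\xi_\alpha\in C^\infty(S^2)$, and $\Theta_0\in H^2(S)$ is Lipschitz and vanishes on $S_\alpha$ for each resonant $\alpha$. Define $A_0\Theta=(-\Delta_S+4)\Theta$, evaluated outside the $S_\alpha$. This operator is symmetric, since in Green's formula the boundary terms at $|x_\alpha|=r$ are $O(r)$. Zero energy bound states of fermionic pairs give further channels, so we set
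\[
\KK=L^2(S)\oplus\bigoplus_{\alpha\ \rm fermionic}N_\alpha\otimes L^2(S^2),\qquad
A=A_0\oplus\bigoplus_{\alpha\ \rm fermionic}1\otimes\Bigl(-\Delta_{S^2}+\frac14\Bigr).
\]
The spaces $N_\alpha$ carry the $L^2$ norm, and $G$ acts on $u\otimes Y$ as on the function $u(x_\alpha)Y(\hat y_\alpha)$. The domain $\DD$ is the sum of $\DD_0$ and the spaces $N_\alpha\otimes C^\infty(S^2)$. From now on $\KK$, $\DD$, $\DD_0$ and $A$ are restricted to the sector, and
\begin{equation}\label{Lambda}
\Lambda:=\inf\{(\Theta,A\Theta):\Theta\in\DD,\ \|\Theta\|=1\}.
\end{equation}

To compute $\Lambda$, write $|y_\alpha|=\sin\vartheta_\alpha$ and $|x_\alpha|=\cos\vartheta_\alpha$ on $S$. For $\lambda<4$ let $\varphi_l$ solve
\begin{equation}\label{ode}
-\varphi_l''+\frac{l(l+1)}{\sin^2\vartheta}\varphi_l=\lambda\varphi_l,\qquad\varphi_l(0)=0,\quad\varphi_l(\pi/2)=1 .
\end{equation}
It is positive on $(0,\pi/2]$, since the Dirichlet eigenvalues are at least $4$. For a family $\xi=(\xi_\alpha)$ of spherical harmonics of degree $l$, indexed by the resonant pairs, put
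\[
\Phi(\lambda)\xi=\sum_\alpha\frac{\varphi_l(\vartheta_\alpha)}{\sin\vartheta_\alpha\cos\vartheta_\alpha}\,\xi_\alpha(\hat y_\alpha).
\]
Then $(-\Delta_S+4-\lambda)\Phi\xi=4\pi\sum\xi_\alpha\delta_{S_\alpha}$. Near $S_\alpha$ we have $\Phi\xi=\xi_\alpha/|x_\alpha|-(\Gamma_l\xi)_\alpha+O(|x_\alpha|)$, with a Lipschitz remainder of class $H^2$. The matrix $\Gamma_l(\lambda)$ is
\begin{equation}\label{gamma}
(\Gamma_l)_{\alpha\alpha}=\varphi_l'(\pi/2),\qquad
(\Gamma_l)_{\alpha\alpha'}=-\frac{(-1)^l\varphi_l(\vartheta_{\alpha\alpha'})}{\sin\vartheta_{\alpha\alpha'}\cos\vartheta_{\alpha\alpha'}} .
\end{equation}
Indeed, for $\alpha=(ij)$ and $\alpha'=(jk)$ one has $\hat y_{\alpha'}=-\hat y_\alpha$ and $\vartheta_{\alpha'}=\vartheta_{\alpha\alpha'}$ on $S_\alpha$, where $\sin^2\vartheta_{\alpha\alpha'}=m_im_k/[(m_i+m_j)(m_j+m_k)]$ in terms of the masses.

\begin{lemma}\label{lem:2}
$A$ is essentially self--adjoint and bounded below, and its closure has an orthonormal eigenbasis. Below $4$ it has finitely many eigenvalues, and their eigenvectors lie in $\DD$. For $\lambda<4$ the spectrum of $A_0$ in the sector lies above $\lambda$ if and only if all $\Gamma_l(\lambda)$ are positive definite on the sector.
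\end{lemma}

\begin{proof}
Only $A_0$ needs attention. If $k^2=l(l+1)-\lambda>0$, the Riccati equation for (\ref{ode}) gives $\varphi_l'/\varphi_l\ge k$. Thus $\Gamma_l(\lambda)>0$ for large $k$.

Fix the total angular momentum $l$ and put $\mathcal R=(-\Delta_S+4-\lambda)^{-1}$. For a polynomial $f$ the traces of $\mathcal Rf$ on the $S_\alpha$ are $(4\pi)^{-1}\Phi^*f$. If $f\perp\Phi\ker\Gamma_l$, we can solve $\Gamma_l\xi=(4\pi)^{-1}\Phi^*f$. Then $\Theta=\mathcal Rf+\Phi\xi$ lies in $\DD_0$ and $(A_0-\lambda)\Theta=f$. For invertible $\Gamma_l$ the map $f\mapsto\Theta$ is compact. So at fixed $l$ the closure of $A_0$ is self--adjoint with compact resolvent. For any $\lambda<4$ an eigenvector is orthogonal to all admissible $f$, and therefore the eigenspace is exactly $\Phi\ker\Gamma_l\subset\DD_0$.

Finally, the resolvent identity gives $d\Gamma_l/d\lambda=-(4\pi)^{-1}\Phi^*\Phi<0$. Hence $\Gamma_l(\lambda)>0$ if and only if $\Gamma_l$ is invertible on all of $(-\infty,\lambda]$.
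\end{proof}

\begin{lemma}\label{lem:3}
Let $G_0$ be trivial. Then $\Lambda>1$ exactly in the following two cases.

(a) All $N_\alpha$ are zero. In this case $\Lambda\ge4$.

(b) Two identical fermions of mass $M$ have no zero energy bound state, they are in resonance with a third particle of mass $m$, and $M/m<\kappa_*$.

Moreover, for two fermions in resonance with a third particle, the subspace of angular momentum one and odd parity contains an eigenvalue of $A_0$ less than $4$. It contains one not exceeding $1$ if $M/m\ge\kappa_*$.
\end{lemma}

\begin{proof}
Case (a) is clear. If a fermionic pair has a bound state $u\in N_\alpha$, then antisymmetrizing $u\otimes1$ gives $\Lambda\le1/4$. Otherwise we apply Lemma~\ref{lem:2} with $\lambda=1$, where
\[
\varphi_0=\sin\vartheta,\qquad\varphi_1=\frac2\pi\Bigl(\frac\vartheta{\sin\vartheta}-\cos\vartheta\Bigr).
\]
If there is a resonant pair but no fermionic pair, then $\xi_\alpha\equiv1$ lies in the sector and $(\xi,\Gamma_0\xi)\le0$. So $\Lambda\le1$.

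There remain two fermions $1,2$ with resonant pairs $(13)$ and $(23)$. Then $\xi_{23}=-\xi_{13}$, and $\Gamma_l$ reduces to the number
\[
\Gamma_l=\varphi_l'(\pi/2)+\frac{(-1)^l\varphi_l(\omega)}{\sin\omega\cos\omega},\qquad\sin\omega=\frac M{M+m}.
\]
By Sturm comparison $\varphi_l'/\varphi_l$ increases with $l$. Thus $\varphi_l'(\pi/2)\ge0$ increases and $\varphi_l(\omega)>0$ decreases. It follows that $\Gamma_l>0$ for even $l$ and $\Gamma_l\ge\Gamma_1$ for odd $l$. The inequality $\Gamma_1>0$ is equivalent to
\[
F(\omega):=\sin\omega\cos\omega\,(1+2\sin\omega)-\omega>0 .
\]
We have $F(0)=0$, $F(\pi/2)<0$ and $F'=2\sin\omega\,(2-3\sin\omega)(1+\sin\omega)$. So $F$ has a single zero $\omega_*$ in $(0,\pi/2)$ and is positive exactly to the left of it. This gives (\ref{kappa}). Lastly, as $\lambda\uparrow4$ we have $\varphi_1\to\sin^2\vartheta$ and $\Gamma_1\to-\tan\omega<0$.
\end{proof}

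\begin{remark}
For three identical resonant bosons with radial potentials, $\Lambda>1$ in every sector of nonzero angular momentum. Indeed, $\Gamma_l(1)=\varphi_l'(\pi/2)-(-1)^l(8/\sqrt3)\varphi_l(\pi/6)$. This is positive for odd $l$, and it is at least $\sqrt5-(8/\sqrt3)e^{-\sqrt5\pi/3}>0$ for $l\ge2$.
\end{remark}

\section{Absorption of Eigenvalues}\label{sec:4}

The main result is

\begin{theorem}\label{th:2}
Suppose that R1--4 hold and $\Lambda>1$. Then $\psi_n$ does not spread, and
\begin{equation}\label{mom}
\limsup_{n\to\infty}\|\rho^\gamma\psi_n\|<\infty\qquad(0<\gamma<\sqrt\Lambda-1).
\end{equation}
Every subsequence of $\psi_n$ has a further subsequence converging in norm to a bound state $\psi_{cr}\in\HH$ with $H\psi_{cr}=0$.
\end{theorem}

Theorem~2 of \cite{source} falls under case (a) of Lemma~\ref{lem:3}. The proof occupies the rest of this section and consists in establishing (\ref{hardy}) for every $\mu<\Lambda$. It suffices to do so for the lowered potentials of Lemma~\ref{lem:1}(c), and we assume this replacement made. Constants are uniform in large $n$, and we often omit the index $n$.

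Define
\[
\EE[\psi]=\|\nabla J_0\psi\|^2+\sum_\alpha\Bigl(h_\alpha[J_\alpha\psi]+\|\nabla_{y_\alpha}J_\alpha\psi\|^2\Bigr)+\|\psi/\rho\|^2,
\]
where $h_\alpha[\,\cdot\,]\ge0$ includes integration over $y_\alpha$. Let $a$ run over $0$ and the pairs. The IMS formula \cite{cfks} reads
\begin{equation}\label{ims}
Q[\psi]=\EE[\psi]-\|\psi/\rho\|^2-\sum_a\int|\nabla J_a|^2|\psi|^2+\sum_a\sum_{\alpha\ne a}\int V_\alpha|J_a\psi|^2 .
\end{equation}

\begin{lemma}\label{lem:4}
For $\psi\in\HH^1$ we have $\EE[\psi]\le2Q[\psi]+C\|\psi/\rho\|^2$ and $Q[\psi]\ge-C\|\psi/\jr\|^2$. In particular, the negative spectrum of $H$ in $\HH$ is discrete.
\end{lemma}

\begin{proof}
In the last sum of (\ref{ims}) split $V_\alpha$ into a part that is small in $L^{3/2}$ and a bounded part of compact support. For a pair $a\ne\alpha$, differentiation in $x_\alpha$ at fixed $x_a$ is a multiple of $\nabla_{y_a}$. So by Sobolev's inequality the first part contributes at most $\EE[\psi]/2$. The second is at most $C\rho^{-2}$ on $\supp J_a$, where $|x_\alpha|\ge c\rho$. This proves the first bound. The second follows by localizing at $\rho\sim1$, because $Q$ is bounded below.
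\end{proof}

For an interval $I$, the shell $\tau+I$ is the set $\{\log\rho-\tau\in I\}$. In the next two proofs we put $R=e^\tau$ and rescale: $\psi\mapsto R^2\psi(R\,\cdot)$ and $V\mapsto V_R=R^2V(R\,\cdot)$. This preserves $Q$, $\EE$ and $\|\psi/\rho\|$, and $\|V_R\|_p\le CR^{-\delta}$. For the basis vectors of Lemma~\ref{lem:1} we write $u_R=Ru(R\,\cdot)$ if the pair is resonant and $u_R=R^{3/2}u(R\,\cdot)$ if it is fermionic.

Suppose that the rescaled $\psi$ is supported in a fixed shell, $\EE[\psi]\le1$, and $R$ is large. Lemma~\ref{lem:1}, applied at each $y=y_\alpha$, gives
\begin{equation}\label{split}
J_\alpha\psi=\sum_kc_k(y)u^n_{k,R}(x)+f^\perp,\qquad\|\nabla_xf^\perp\|+\sum_k\|c_k\|\le C .
\end{equation}
The bound on $c_k$ holds because the $u^n_{k,R}$ are uniformly linearly independent in $L^2(|x|<1)$. Also, for every $r>0$ and large $R$,
\begin{equation}\label{away}
\|\nabla\psi\|_{L^2(\min_\alpha|x_\alpha|>r)}\le C_r .
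\end{equation}
Indeed, let $\chi(|x|)$ belong to a quadratic partition of unity, vanish for $|x|<r/2$ and equal one for $|x|>r$. Since $V_R$ is small in $L^{3/2}(\supp\chi)$, we have $\frac12\|\nabla\chi f\|^2\le h[\chi f]\le h[f]+C_r\|f\|^2$.

For real $\eta\in C_0^\infty(\R)$ put $\eta_\tau=\eta(\cdot-\tau)$. We define functions $\Theta\odot\eta$ on $\R^6$, linearly in $\Theta\in\KK$, by
\[
\Theta\odot\eta=\begin{cases}\rho^{-2}\eta(\log\rho)\,\Theta,&\Theta\in L^2(S),\\
J_\alpha u(x_\alpha)|y_\alpha|^{-1/2}\eta(\log|y_\alpha|)Y(\hat y_\alpha),&\Theta=u\otimes Y .\end{cases}
\]
After rescaling, functions of the second kind concentrate at $x_\alpha=0$. So for bounded continuous $Z$, as $\tau\to\infty$,
\begin{equation}\label{iso}
\bigl(\Theta\odot\eta_\tau,\ \rho^{-2}Z(\log\rho-\tau)\,\tilde\Theta\odot\tilde\eta_\tau\bigr)\to(\Theta,\tilde\Theta)\int Z\eta\tilde\eta\,dt .
\end{equation}

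\begin{lemma}\label{lem:5}
Fix $\Theta\in\DD$, $\eta$ and a bounded interval $I$. If $\Theta\notin\DD_0$, assume $V^n_\alpha=V_\alpha$. For large $\tau$ there is $\theta\in\HH^1$, supported where $\log\rho$ is within distance one of $\supp\eta_\tau$, such that $\EE[\theta]\le C$, $\|(\theta-\Theta\odot\eta_\tau)/\rho\|\le Ce^{-\delta\tau}$ and
\begin{equation}\label{cons}
\bigl|Q(\theta,\psi)-\bigl(A\Theta\odot\eta_\tau-\Theta\odot\eta_\tau'',\ \rho^{-2}\psi\bigr)\bigr|\le Ce^{-\delta\tau}\EE[\psi]^{1/2}
\end{equation}
for all $\psi\in\HH^1$ supported in the shell $\tau+I$.
\end{lemma}

\begin{proof}
Rescale, and let $\EE[\psi]=1$. We need the following estimate. Let $(x_\alpha,z)$ be linear coordinates on $\R^6$, and let $\zeta$ have bounded support and satisfy $|\zeta|\le b(z)$. Since $p'\le6$, the inequalities of H\"older and Sobolev at fixed $z$ give
\begin{equation}\label{tail}
|(V_{\alpha,R}\zeta,f)|\le CR^{-\delta}\|b\|_2\|\nabla_{x_\alpha}f\| .
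\end{equation}
The last norm is bounded in three cases: $f=J_0\psi$ with any $z$; $f=J_{\alpha'}\psi$ with $z=x_{\alpha'}$ and $\alpha'\ne\alpha$; and $f=f^\perp$ from (\ref{split}) with $z=y_\alpha$.

Let first $\Theta\in\DD_0$ be as in (\ref{dom}). Outside the planes $x_\alpha=0$,
\begin{equation}\label{free}
-\Delta(\Theta\odot\eta)=\rho^{-2}(A\Theta\odot\eta-\Theta\odot\eta'').
\end{equation}
Put $\phi_\alpha=J_\alpha|y_\alpha|^{-1}\eta(\log|y_\alpha|)\xi_\alpha(\hat y_\alpha)$. Since $\rho-|y_\alpha|=O(|x_\alpha|^2)$, we have
\[
\Theta\odot\eta=\zeta+\sum_{\alpha\ \rm resonant}\phi_\alpha/|x_\alpha|,
\]
where $\zeta\in H^2(\R^6)$ is Lipschitz, has compact support and vanishes on the resonant planes. By antisymmetry it also vanishes on the fermionic planes. Define $\theta=\zeta+\sum\phi_\alpha u_{\alpha,R}$. This construction commutes with $G$, so $\theta\in\HH^1$. The bound on $\theta-\Theta\odot\eta$ follows from (\ref{res}).

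We claim that $(V_{\alpha,R}\zeta,\psi)=O(R^{-\delta})$ for every pair. Write $\psi=\sum_aJ_a(J_a\psi)$ and insert (\ref{split}) for $a=\alpha$. Estimate (\ref{tail}) covers all terms except those with $c_k$. These occur only if $\alpha$ is resonant or fermionic. Then $|\zeta|\le C\min(1,|x_\alpha|)$, and Lemma~\ref{lem:1} gives
\[
\int|V_Ru^n_{k,R}|\min(1,|x|)\,dx\le CR^{-\delta}.
\]
Hence $Q(\zeta,\psi)=(-\Delta\zeta,\psi)+O(R^{-\delta})$.

Next, $(-\Delta+V_{\alpha,R})u_R=0$ and integration by parts yield
\begin{equation}\label{parts}
Q(\phi u_R,\psi)=2(u_R\nabla_x\phi,\nabla_x\psi)+\bigl(u_R(\Delta_x-\Delta_y)\phi,\psi\bigr)+\sum_{\alpha'\ne\alpha}(V_{\alpha',R}\,\phi u_R,\psi).
\end{equation}
The sum is $O(R^{-\delta})$ by (\ref{tail}) with $z=x_\alpha$. The function $\nabla_x\phi$ is supported away from all planes. By (\ref{away}) and (\ref{res}) we can replace $u_R$ by $1/|x|$ in the first two terms, with an error $O(R^{-\delta})$. They then equal the scalar product of $\psi$ with $-\Delta(\phi/|x|)$, evaluated outside the plane. Adding up and using (\ref{free}) we obtain (\ref{cons}).

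For the components $u\otimes Y$ we take $\theta=\Theta\odot\eta$. This is a sum of terms $\phi u_R$ with $\phi=J_\alpha q(y)$ and $q=|y|^{-1/2}\eta(\log|y|)Y$. Formula (\ref{parts}) and the bound on its last sum still hold. By Lemma~\ref{lem:1}(b), $\|\min(1,|x|)u_R\|\le CR^{-\delta}$. So all terms containing derivatives of $J_\alpha$ are $O(R^{-\delta})$. The remaining terms $-J_\alpha u_R\Delta q$ add up to $|y|^{-2}(A\Theta\odot\eta-\Theta\odot\eta'')$, and the same bound lets us replace $|y|^{-2}$ by $\rho^{-2}$.

Finally, $\EE[\theta]\le C$ follows from Lemma~\ref{lem:4} and (\ref{cons}) with $\psi=\theta$.
\end{proof}

If $\Theta\in\DD$ is normalized, $A\Theta=\Lambda\Theta$ and $V^n_\alpha=V_\alpha$, then (\ref{iso}) and (\ref{cons}) give
\begin{equation}\label{test}
Q[\theta]\to\int\bigl(\eta'^2+\Lambda\eta^2\bigr)dt\qquad(\tau\to\infty).
\end{equation}

\begin{lemma}\label{lem:6}
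Let $I$ be bounded, $\tau_n\to\infty$, and let $f_n\in\HH^1$ be supported in the shells $\tau_n+I$, with $\EE[f_n]\le C$. Then there is $g\in L^2(\R;\KK)$ such that, along a subsequence,
\begin{gather}
\bigl(\Theta\odot\eta_{\tau_n},\ \rho^{-2}Z(\log\rho-\tau_n)f_n\bigr)\to\int Z\eta\,(\Theta,g)\,dt,\label{weak}\\
\int\rho^{-2}Z(\log\rho-\tau_n)|f_n|^2\to\int Z\|g\|^2dt\label{mass}
\end{gather}
for all $\Theta$, $\eta$ and bounded piecewise continuous $Z$. Moreover, $\liminf Q_n[f_n]\ge\Lambda\int\|g\|^2dt$.
\end{lemma}

\begin{proof}
Rescale with $R=e^{\tau_n}$. By (\ref{away}) the sequence is precompact in $L^2$ away from the planes. If $\alpha$ is not fermionic, then (\ref{split}) and (\ref{res}) bound its norm on $\{|x_\alpha|<r\}$ by $Cr^{1/2}+o(1)$.

For a fermionic pair choose the $u_k$ orthonormal in $L^2$, and put $c^n_k(y)=\int\overline{u_{k,R}}\,J_\alpha f_n\,dx$. These functions are bounded in $H^1(\R^3)$ and have a common compact support. So we can assume $c_k^n\to c_k$ in $L^2$ and weakly in $H^1$. For each ball $B$ we have $u_{k,R}\to0$ in $L^{6/5}(B)$ and in $L^2(\R^3\setminus B)$, and $u^n_{k,R}-u_{k,R}\to0$ in $L^2$. Therefore the $c_k^n$ differ from the coefficients in (\ref{split}) by $o(1)$ in $L^2$. Hence $J_\alpha f_n-\sum c_ku_{k,R}$ has norm at most $Cr+o(1)$ on $\{|x_\alpha|<r\}$. Altogether, along a subsequence,
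\[
f_n=f+\sum_{\alpha\ \rm fermionic}\sum_kc_{\alpha,k}(y_\alpha)u_{\alpha,k,R}(x_\alpha)+o(1)\quad\text{in }L^2 .
\]
Let $g=g^{(0)}\oplus g^{(1)}$, where $g^{(0)}(t)=e^{2t}f(e^t\cdot)$ and $g^{(1)}(t)=e^{t/2}\sum u_{\alpha,k}\otimes c_{\alpha,k}(e^t\cdot)$. This vector lies in the sector, since its construction commutes with $G$. The terms of the last display are asymptotically orthogonal, which gives (\ref{weak}) and (\ref{mass}).

Choose $D>-\Lambda$ with $D\ge\rho^2\sum|\nabla J_a|^2$, and put $Q^D[f]=Q_n[f]+D\|f/\rho\|^2$. Let $v$ be a finite sum of products $\eta(t)\Theta$ with $\Theta\in\DD_0$, and let $\theta_n$ be the corresponding sum of functions from Lemma~\ref{lem:5}. Since $\theta_n$ converges in $L^2$, the sequence $f_n-\theta_n$ has the same limits $c_{\alpha,k}$ as $f_n$. Apply (\ref{ims}) to it. The last sum there tends to zero, because $V_R\to0$ in $L^{3/2}$ away from the origin. Dropping nonnegative terms we get
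\[
\liminf Q^D[f_n-\theta_n]\ge\sum_{\alpha,k}\bigl(\|\nabla c_{\alpha,k}\|^2+D\|c_{\alpha,k}/|y|\|^2\bigr)\ge(\Lambda+D)\|g^{(1)}\|^2 .
\]
Let $P=-\partial_t^2+A_0+D\ge\Lambda+D$. By Lemma~\ref{lem:5},
\[
Q^D[f_n]-Q^D[f_n-\theta_n]=2\real Q^D(\theta_n,f_n)-Q^D[\theta_n]\to2\real(Pv,g^{(0)})-(Pv,v).
\]
By Lemma~\ref{lem:2} the vectors $v$ form a core for $P$. Let $v\to(\Lambda+D)P^{-1}g^{(0)}$ in the graph norm. The limit of the right side is at least $(\Lambda+D)\|g^{(0)}\|^2$. Adding the two bounds and using (\ref{mass}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $\mu<\mu'<\Lambda$ and $L>0$. For large $\tau$ and $n$ we have $Q_n[f]\ge\mu'\|f/\rho\|^2$ whenever $f\in\HH^1$ is supported in the shell $\tau+[0,L]$. Otherwise there would be a sequence of counterexamples with $\|f/\rho\|=1$. By Lemma~\ref{lem:4} it has bounded $\EE$, and this contradicts Lemma~\ref{lem:6}.

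Now take a quadratic partition of unity in $\log\rho$ with supports of length $L$. Its localization error is at most $CL^{-2}\|f/\rho\|^2$. For large $L$ this proves (\ref{hardy}). Since $\mu<\Lambda$ is arbitrary, Theorem~\ref{th:1} gives all the assertions.
\end{proof}

The proof of (\ref{hardy}) for $\mu<\Lambda$ did not use $\Lambda>1$.

\section{Necessity of the Condition}\label{sec:5}

Here the pair potentials $V_\alpha^n=V_\alpha$ are fixed and satisfy R1--2. For $\Lambda\ge0$ put $\sigma=\max(1,\sqrt\Lambda)$.

\begin{theorem}\label{th:3}
(a) If $\Lambda<0$, then $H^V$ has infinitely many negative eigenvalues in $\HH$.

(b) Let $0<\Lambda<4$, or let $\Lambda=0$ and suppose that $H^V$ has finitely many negative eigenvalues in $\HH$. Then there are bounded potentials $W_n(\rho)$, $W(\rho)$ with a common compact support such that the ground states of $H_n$ in $\HH$ satisfy R1--4, $H\ge0$ in $\HH$, and $H$ has no zero energy eigenfunction $\psi\in\HH$ with $\rho^{\sigma-1}\psi\in L^2$.

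Consequently, if $\Lambda\le1$, some sequence satisfying R1--4 totally spreads. If $1<\Lambda<4$, the range of $\gamma$ in (\ref{mom}) cannot be enlarged.
\end{theorem}

Part (a) is the Efimov effect, cf.\ \cite{bt}, and is included for completeness. For (b) we need three lemmas. Write $\|\psi\|_I^2=\int_{\log\rho\in I}\rho^{-2}|\psi|^2$. Let $\Theta_j$ be an orthonormal eigenbasis of $A$ with eigenvalues $\lambda_j$, where $\lambda_1=\Lambda<4$.

\begin{lemma}\label{lem:7}
Let $I=\R$ or $I=(0,\infty)$, let $\tau_n\to\infty$ and $\psi_n\in\HH^1$. Suppose that for each compact interval $I'\subset I$ the norms $\|\psi_n\|_{\tau_n+I'}$ are bounded and, for large $n$,
\[
H^V\psi_n+\rho^{-2}Z_n(\log\rho-\tau_n)\psi_n=f_n\quad\text{in the shell }\tau_n+I'.
\]
Suppose that $Z_n\to Z$ locally uniformly, $Z$ is continuous, and $\|\rho f_n-c\rho^{-1}\Theta_1\odot\eta_{\tau_n}\|\to0$ for a constant $c$. Then along a subsequence there is $g\in L^2_{loc}(I;\KK)$ for which (\ref{weak}) and (\ref{mass}) hold locally, with $\psi_n$ in place of $f_n$. At distance more than one from $\partial I$ its components $g_j=(\Theta_j,g)$ satisfy
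\begin{equation}\label{lim}
-g_j''+(\lambda_j+Z)g_j=c\,\delta_{j1}\eta .
\end{equation}
\end{lemma}

\begin{proof}
For $\chi\in C_0^\infty(I)$, the sequence $\EE[\chi(\log\rho-\tau_n)\psi_n]$ is bounded by (\ref{loc}) and Lemma~\ref{lem:4}. Lemma~\ref{lem:6} and a diagonal argument give $g$. Test the equation with the function of Lemma~\ref{lem:5} for $\Theta\in\DD$ and $\tilde\eta$. In the limit
\[
\int\bigl[\tilde\eta\,(A\Theta,g)+(Z\tilde\eta-\tilde\eta'')(\Theta,g)\bigr]dt=c\,(\Theta,\Theta_1)\int\tilde\eta\eta\,dt .
\]
Since $\DD$ is a core, we may put $\Theta=\Theta_j$.
\end{proof}

The next lemma says that a decaying solution has almost no component in the lowest channel. The rate in (\ref{cons}) is what allows us to include $\Lambda=1$.

\begin{lemma}\label{lem:8}
Let $0\le\Lambda<4$. There are $\beta,C>0$ such that the following holds for large $\tau$. If $\psi\in\HH^1$, $\rho^{\sigma-1}\psi\in L^2$ and $H^V\psi=0$ for $\log\rho>\tau$, then
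\begin{equation}\label{decay}
\|\psi\|_{[t,t+1]}\le Ce^{-\beta(t-\tau)}\|\psi\|_{[\tau,\tau+4]}\qquad(t\ge\tau).
\end{equation}
Moreover, if $A\Theta=\Lambda\Theta$ and $\eta\in C_0^\infty(0,1)$, then
\begin{equation}\label{small}
|(\Theta\odot\eta_t,\rho^{-2}\psi)|\le C_{\Theta,\eta}\,e^{-\delta\tau}\|\psi\|_{[\tau,\tau+4]}\qquad(t\ge\tau+2).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\beta\in(\sigma-\delta,\sigma)$ with $\beta^2\ne\lambda_j$ for all $j$. Suppose that (\ref{decay}) fails with $C=n$ for some $\psi_n$ and $\tau_n\to\infty$. The function $e^{\beta t}\|\psi_n\|_{[t,t+1]}$ tends to zero at infinity, so it attains its maximum over $t\ge\tau_n$ at some $t_n$. For large $n$ we have $t_n>\tau_n+3$. Normalize by $\|\psi_n\|_{[t_n,t_n+1]}=1$.

If $t_n-\tau_n\to\infty$, apply Lemma~\ref{lem:7} centered at $t_n$. We get $g\ne0$ with $g_j''=\lambda_jg_j$ and $\|g_j\|_{L^2(t,t+1)}\le e^{-\beta t}$ for all real $t$. This is impossible, since $\lambda_j\ne\beta^2$. If $t_n-\tau_n$ is bounded along a subsequence, then $\|\psi_n\|_{[\tau_n,\tau_n+4]}\to0$. Lemma~\ref{lem:7} centered at $\tau_n$ gives $g\ne0$, which vanishes on $(0,4)$ and satisfies $g_j''=\lambda_jg_j$ on $(1,\infty)$. This is impossible as well, and (\ref{decay}) follows.

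Now let $\|\psi\|_{[\tau,\tau+4]}=1$ and $F(t)=(\Theta\odot\eta_t,\rho^{-2}\psi)$. By Lemma~\ref{lem:2}, $\Theta\in\DD$. Apply (\ref{cons}) to $\psi$ cut off to the shell $t+[-2,3]$, and bound $\EE$ by (\ref{loc}), Lemma~\ref{lem:4} and (\ref{decay}). For $t\ge\tau+2$ this shows that $r=F''-\Lambda F$ obeys $|r(t)|\le Ce^{-\delta t-\beta(t-\tau)}$. Let $s=\sqrt\Lambda$. Since $s\le\sigma<\beta+\delta$, the function
\[
F_1(t)=\int_t^\infty\frac{\sinh s(t'-t)}{s}\,r(t')\,dt'
\]
obeys the same bound (for $s=0$ the kernel is $t'-t$). The difference $F-F_1$ solves $y''=\Lambda y$, and $e^{\sigma t}(F-F_1)$ is square integrable at infinity, because $\rho^{\sigma-1}\psi\in L^2$. As $s\le\sigma$, this forces $F=F_1$, which proves (\ref{small}).
\end{proof}

Fix a smooth function $0\le Z_0\le K$ with $Z_0=K$ on $(-\infty,0]$ and $Z_0=0$ on $[1,\infty)$. By Lemma~\ref{lem:4} we can take $K$ so large that $H^V+K\jr^{-2}\ge\jr^{-2}$. Fix also nonzero nonnegative functions $Z_1\in C_0^\infty(0,1)$ and $\eta\in C_0^\infty(-2,-1)$, and put
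\[
W_{\tau,\nu}=\jr^{-2}(Z_0-\nu Z_1)(\log\rho-\tau).
\]

\begin{lemma}\label{lem:9}
Let $0\le\Lambda<4$. Suppose that $\tau_n\to\infty$, $\nu_n\ge0$ and $H^V+W_{\tau_n,\nu_n}\ge0$ in $\HH$. Let $\psi_n\in\HH^1$ satisfy $\rho^{\sigma-1}\psi_n\in L^2$ and $(H^V+W_{\tau_n,\nu_n})\psi_n=f_n$. Then neither of the following can hold for all $n$:

(i) $f_n=0$ and $\psi_n\ne0$;

(ii) $\nu_n=0$, $f_n$ is supported in the shell $\tau_n+[-2,0]$, and $\|\rho f_n-\rho^{-1}\Theta_1\odot\eta_{\tau_n}\|\to0$.
\end{lemma}

\begin{proof}
Test the positivity of $H^V+W_{\tau_n,\nu_n}$ by means of (\ref{test}) and (\ref{iso}). We find that $\nu_n$ is bounded, so that we may assume $\nu_n\to\nu$, and that
\begin{equation}\label{pos}
-\partial_t^2+\Lambda+Z\ge0,\qquad Z=Z_0-\nu Z_1 .
\end{equation}
Put $b_n=\|\psi_n\|_{\tau_n+[-3,5]}+\|\rho f_n\|$. Let the cutoff $\chi$ equal one for $\log\rho\le\tau_n-3$ and vanish for $\log\rho\ge\tau_n-2$. By (\ref{loc}) and the choice of $K$,
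\[
\|\chi\psi_n/\jr\|^2\le\int|\nabla\chi|^2|\psi_n|^2\le Cb_n^2 .
\]
In the outer region we have (\ref{decay}) with $\tau=\tau_n+1$. In particular $b_n>0$. Lemma~\ref{lem:7}, applied to $\psi_n/b_n$, gives a solution $g\in L^2(\R;\KK)$ of (\ref{lim}). Here $c=0$ in case (i), and $c=\lim1/b_n<\infty$ along a subsequence in case (ii). If $c=0$, then $g\neq0$ by the normalization.

If $\lambda_j>\Lambda$, then $g_j=0$ by (\ref{pos}). If $\lambda_j=\Lambda$, then $g_j$ vanishes for large $t$ by (\ref{small}). For $c=0$ uniqueness for (\ref{lim}) gives $g=0$, a contradiction. For $c>0$ it gives $g_1=0$ on $[-1,\infty)$, so $-g_1''+(\Lambda+K)g_1=c\eta$ on $\R$. Multiplying by $e^{t\sqrt{\Lambda+K}}$ and integrating we get zero on the left and a positive number on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
If $\Lambda<0$, then (\ref{test}) with a slowly varying $\eta$ gives functions of negative energy in infinitely many disjoint shells. This proves (a).

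Under the assumptions of (b), $Q\ge0$ on functions supported outside some ball. For $\Lambda>0$ this is (\ref{hardy}). For $\Lambda=0$ its failure would give infinitely many disjointly supported functions of negative energy. Localize in the shell $\tau+[-1,0]$ and apply Lemma~\ref{lem:4} to the inner part. If $K$ is large, we obtain
\begin{equation}\label{start}
H^V+W_{\tau,0}\ge0\qquad\text{for all large }\tau .
\end{equation}
Let $\nu_\tau<\infty$ be the largest $\nu$ with $H^V+W_{\tau,\nu}\ge0$. By Lemma~\ref{lem:9}(i), for large $\tau$ the operator $H=H^V+W_{\tau,\nu_\tau}$ has no zero energy eigenfunction with $\rho^{\sigma-1}\psi\in L^2$. Fix such a $\tau$ and put $W_n=W_{\tau,\nu_\tau+1/n}$. The lowest eigenvalue of $H_n$ is negative and tends to zero. This proves (b).

If $\Lambda\le1$, then $\sigma=1$ in (b), so zero is not an eigenvalue and the ground states totally spread. If there are infinitely many negative eigenvalues, their orthonormal eigenfunctions satisfy R1--4 with $H_n=H^V$ and tend weakly to zero, so they totally spread too. If $1<\Lambda<4$, then (\ref{mom}) with $\gamma=\sqrt\Lambda-1$ would contradict (b), by Theorem~\ref{th:2} and Fatou's lemma.
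\end{proof}

\section{The Case of Two Fermions and a Third Particle}\label{sec:6}

Let particles $1,2$ be identical fermions of mass $M$, let particle $3$ have mass $m$, and let the pairs $(13)$ and $(23)$ be resonant. We now take $W=0$. For the negative statements we add the requirement
\begin{itemize}
\item[R5] $V_{12}$ is radial, $V_{13}(x)=V_{23}(x)=-\int_0^\infty e^{-s|x|^2}d\mu(s)$ with a positive measure $\mu$, and $\HH$ is the sector of angular momentum one and odd parity.
\end{itemize}
Gaussian, exponential and Yukawa wells are of this form. By Lemma~\ref{lem:3}, in this sector $\Lambda<4$, and $\Lambda\le1$ if $M/m\ge\kappa_*$.

\begin{theorem}\label{th:4}
Let the pair potentials satisfy R1--2.

(a) If $M/m<\kappa_*$ and the two fermions have no zero energy bound state, then every antisymmetric sequence satisfying R1--4 is precompact in $L^2$, and zero is an eigenvalue of $H$.

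(b) Assume R5 and $H\ge0$ in $\HH$. Then $H$ has no zero energy eigenfunction $\psi\in\HH$ with $\rho^{\sigma-1}\psi\in L^2$. In particular, for $M/m\ge\kappa_*$ zero is not an eigenvalue in $\HH$.

(c) Let $M/m\ge\kappa_*$, and fix any resonant $V_{13}=V_{23}$ as in R5. There is a totally spreading sequence satisfying R1--4 with $W_n=0$, in which the $V^n_{12}$ are radial, bounded and compactly supported, and $h^n_{12}\ge-\frac19\Delta$.
\end{theorem}

Antisymmetric wave functions are not positive, but in this sector their partial waves can play that role.

\begin{lemma}\label{lem:10}
Under R5 one can identify $\HH$ with a space $L^2(\mathcal M)$ so that functions of $\rho$ act by multiplication and $Q[|\psi|]\le Q[\psi]$, where the modulus is taken on $\mathcal M$. If $H\ge0$ has a zero energy eigenfunction $\psi$ with $\rho^{\sigma-1}\psi\in L^2$, then it has one that is also positive a.e.\ on $\mathcal M$.
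\end{lemma}

\begin{proof}
Put $x=x_{12}$, $y=y_{12}$ and $z=\hat x\cdot\hat y$. With the Legendre polynomials $P_l$, define for $l\ge1$
\[
\mathbf a_l=\hat xP_l'(z)-\hat yP_{l-1}'(z),\qquad\mathbf b_l=\hat yP_l'(z)-\hat xP_{l-1}'(z),
\]
and let $\mathbf a_0=\mathbf b_0=0$. Since $|y|^{l-1}\mathbf a_l=\nabla_y(|y|^lP_l(z))$, the vector $\mathbf a_l$ has orbital momenta $(l,l-1)$ in $(x,y)$. Likewise $\mathbf b_l$ has $(l-1,l)$. By the addition rule for angular momenta, the Cartesian components of $\mathbf a_l$ with odd $l$ and of $\mathbf b_l$ with even $l$ form an orthogonal angular basis of $\HH$. The expansion coefficients are functions of $(|x|,|y|)$. This defines $\mathcal M$ as a countable union of quadrants.

The operator $H_0+V_{12}$ is diagonal in this basis and acts as a scalar Schr\"odinger operator on each quadrant. From $(2l+1)zP_l'=lP_{l+1}'+(l+1)P_{l-1}'$ we obtain
\begin{equation}\label{rec}
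z\,\mathbf a_l=\frac l{2l+1}\mathbf a_{l+1}+\frac l{2l-1}\mathbf a_{l-1}+\frac1{4l^2-1}\mathbf b_l ,
\end{equation}
and the same with $\mathbf a$ and $\mathbf b$ interchanged. All coefficients are positive. For suitable $c,d>0$ the numbers $|x_{13}|$ and $|x_{23}|$ are $|cy\pm dx|$. Therefore
\[
U:=-V_{13}-V_{23}=2\int e^{-s(c^2|y|^2+d^2|x|^2)}\cosh\bigl(2scd|x||y|z\bigr)\,d\mu(s)
\]
is a power series in $z^2$ with positive coefficients. By (\ref{rec}) its matrix consists of three identical blocks, one for each Cartesian index, and all entries of a block are strictly positive. This gives $Q[|\psi|]\le Q[\psi]$.

If $H\ge0$ and $H\psi=0$, then $\phi=|\psi|$ also minimizes $Q$, and it has the same weighted norms. For large $C$ we have $\phi=(H_0+V_{12}+C)^{-1}(C+U)\phi$. The resolvent improves positivity on each quadrant. So $\phi>0$ a.e.\ in every block in which it is nonzero. Copying such a block to the other two gives the required eigenfunction.
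\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
Part (a) follows from Theorem~\ref{th:2} and Lemma~\ref{lem:3}.

In (b) we have $\Lambda\ge0$ by Theorem~\ref{th:3}(a). Suppose that there is an eigenfunction as described, and take $\phi>0$ from Lemma~\ref{lem:10}. Put $W'=W_{\tau,0}\ge0$. The function $f_0=\rho^{-2}\Theta_1\odot\eta_\tau$ belongs to $\HH$ and is supported in the shell $\tau+[-2,0]$, where $W'>0$. On $\mathcal M$, let $f$ equal $f_0$ where $|f_0|\le kW'\phi$, and zero elsewhere. For large $k$ we have $\|\rho(f-f_0)\|\le1/\tau$.

The form of $H+W'$ does not increase when the modulus is taken. By the first Beurling--Deny criterion (\cite{reed}, Theorem~XIII.50), the operator $(H+W'+\varepsilon)^{-1}$ therefore preserves positivity on $\mathcal M$ for $\varepsilon>0$. Since $W'\phi\le(H+W'+\varepsilon)\phi$,
\[
|(H+W'+\varepsilon)^{-1}f|\le k\phi .
\]
These functions are bounded in $L^2$, and by their equation also in $H^1$. A weak limit as $\varepsilon\to0$ solves $(H+W')\psi=f$ and satisfies $|\psi|\le k\phi$, so $\rho^{\sigma-1}\psi\in L^2$. For $\tau\to\infty$ this contradicts Lemma~\ref{lem:9}(ii).

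For (c) we work in the sector of R5 and start with $V_{12}=0$. If there are infinitely many negative eigenvalues, their eigenfunctions give the required sequence. Otherwise $\Lambda\ge0$ and (\ref{start}) holds. As $|x_{12}|\le\rho$, the repulsive potential
\[
V^{(0)}(x)=K(1+|x|^2)^{-1}1_{|x|\le e^{\tau+1}}
\]
dominates $W_{\tau,0}$. Hence $H\ge0$ for $V_{12}=V^{(0)}$. Since $\Lambda\le1$, formula (\ref{test}) provides $\theta\in\HH^1$ with $Q[\theta]<2\|\theta/\rho\|^2$, where $Q$ is taken with $V_{12}=0$. By monotone convergence, for large $L$ the operator $H$ has negative spectrum when $V_{12}$ equals
\[
V^{(1)}(x)=-2|x|^{-2}1_{1/L\le|x|\le L}.
\]
Along the segment $V_{12}=(1-\nu)V^{(0)}+\nu V^{(1)}$, Hardy's inequality for odd functions gives $h_{12}\ge-\frac19\Delta$. Let $\nu_{cr}<1$ be the largest $\nu\in[0,1]$ with $H\ge0$. As $\nu\downarrow\nu_{cr}$, the lowest eigenvalue is negative and tends to zero. By (b) there is no bound state at $\nu_{cr}$, so the eigenfunctions totally spread.
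\end{proof}

\end{document}
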